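\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title[Connected components of an umbra]
{Sharp bounds on the number of connected components of an umbra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a segment light source and $k$ convex polytopes in $\R^3$ with $n$
vertices in total, we show that the largest possible number of connected
components of the umbra on a plane is $\Theta(nk^3)$. This closes the gap
between the bounds $\Omega(nk^2+k^4)$ and $O(nk^3)$ of Demouth, Devillers,
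Everett, Glisse, Lazard and Seidel. For $l\ge2$ segment sources the answer is
$\Theta(l^2n^2k^2)$. Both results hold whether or not the polytopes are required
to be disjoint. For polygonal sources we raise the lower bound from
$\Omega(n^2k^3+nk^5)$ to $\Omega(n^2k^4)$, using a single rectangular source.
\end{abstract}

\maketitle
\tableofcontents

{\bf AMS classification}: 52C45, 68U05

\section{Introduction}

Let $l$ segments in $\R^3$ emit light in the presence of $k$ opaque convex
polytopes having $n$ vertices in total. The \emph{umbra} on a given plane
consists of the points which receive no light at all. Denote by $c(n,k,l)$ the
largest possible number of its connected components.

Demouth, Devillers, Everett, Glisse, Lazard and Seidel \cite{umbra} proved that
for one segment and disjoint polytopes the umbra has combinatorial complexity
$O(nk^3)$ and can have $\Omega(nk^2+k^4)$ components. These bounds differ by a
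factor of $k$ when $n\ge k^2$, and the true order was left open. For polytopes
which may intersect, their upper bound is $O(n^2k^2)$. We prove
(Corollary~\ref{cor-one}) that
\begin{equation}\label{one}
c(n,k,1)=\Theta(nk^3).
\end{equation}
A second segment changes the dependence on $n$. For every $l\ge2$ we obtain
(Corollary~\ref{cor-many})
\begin{equation}\label{many}
c(n,k,l)=\Theta(l^2n^2k^2).
\end{equation}
Here $n\ge k\ge k_0$ for an absolute constant $k_0$. In both (\ref{one}) and
(\ref{many}) the lower bound is attained by pairwise disjoint polytopes, while
the upper bound allows intersections and needs no general position assumption.

The same paper \cite{umbra} treats scenes of $k$ polytopes of total complexity
$n$, some of which are light sources. There the umbra has complexity
$O(n^3k^3)$ and can have $\Omega(n^2k^3+nk^5)$ components. We show
(Corollary~\ref{cor-rect}) that a single rectangular source can already produce
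\begin{equation}\label{rect}
\Omega(n^2k^4)
\end{equation}
components. This case is not settled here: a factor $n/k$ remains between
(\ref{rect}) and the upper bound. We conjecture that (\ref{rect}) is the true
order.

The main new tool is a scene in which light and darkness alternate
$\Omega(nk)$ times along one straight line (Theorem~\ref{thm-shutter}). Two
convex polygons, tilted in opposite directions, leave between them $\Omega(n)$
very thin slanted openings. As the observer moves along the line, the ray
passing through an opening sweeps across a comb with $\Omega(k)$ teeth, and the
same comb serves all the openings. The device of placing edges near a hyperbolic
paraboloid goes back to Chazelle \cite{chazelle}. We combine this scene with two
rows of slits which emit quadratically many beams, an idea of Suri and O'Rourke
\cite{suri}.

In Section~\ref{sec-scenes} we fix the definitions and move the light sources to
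infinity. In Section~\ref{sec-gaps} we express the umbra through the \emph{gaps}
between pairs of polytopes and show that each gap has linear size
(Theorem~\ref{thm-gap}). As in \cite{tangent} and \cite{umbra}, we sweep the
scene by the planes containing a segment. The upper bounds follow in
Section~\ref{sec-upper}. Section~\ref{sec-lower} contains the constructions. In
Section~\ref{sec-merge} we replace several sources by one, which completes the
proofs of (\ref{one}) and (\ref{rect}).

\section{Scenes and umbrae}\label{sec-scenes}

\begin{definition}
A \emph{scene} consists of a plane $E\subset\R^3$ (the \emph{screen}), finitely
many convex polytopes of dimension at most $3$ (the \emph{obstacles}), and
finitely many \emph{lights}, disjoint from the screen and from the obstacles.
Unless stated otherwise, a light is a closed segment of positive length.

A point $p\in E$ is \emph{dark} if every closed segment joining $p$ to a point of
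a light meets an obstacle. Otherwise it is \emph{lit}. The \emph{umbra} $U$ is
the set of dark points.
\end{definition}

The umbra is closed and semialgebraic, so it has finitely many components. The
maximum defining $c(n,k,l)$ is taken over all scenes with at most $l$ lights and
at most $k$ obstacles having at most $n$ vertices in total. We write $n_P$ for
the number of vertices of an obstacle $P$.

It is easier to compute when the lights are at infinity.

\begin{definition}
In a \emph{directional scene} the screen is the plane $y=0$ with coordinates
$(x,z)$, the obstacles lie in the half-space $y\ge0$, and a light is a segment in
the plane of pairs $(s,\sigma)$. A point $(x,z)$ is dark if, for every
$(s,\sigma)$ in every light, the \emph{ray}
\[
\{(x+sy,\ y,\ z+\sigma y): y\ge0\}
\]
meets an obstacle. We call $y$ the \emph{depth} and $z$ the \emph{height}.
\end{definition}

\begin{remark}\label{rem-projective}
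The projective map $(x,y,z)\mapsto(x,y,z)/(1+y)$ fixes the screen pointwise. It
takes the above ray to the half-open segment from $(x,0,z)$ to $(s,1,\sigma)$.
Hence a directional scene is equivalent to an ordinary one, with the same umbra,
whose lights lie in the plane $y=1$ and whose obstacles lie in the slab
$0\le y<1$. Numbers of vertices and disjointness are preserved.
\end{remark}

For the upper bounds we need a partial converse.

\begin{lemma}\label{lem-normal}
Let a scene have one light $S$, and let $F\subset E$ be a finite set disjoint
from the line containing $S$. Then $F$ is covered by at most two triangles
$K\subset E$, each with the following property. There is a projective map
$\varphi$, defined and injective on $K$, such that
\[
\varphi(U\cap K)=U'\cap\varphi(K),
\]
where $U'$ is the umbra of a directional scene with one light
$[s_0,s_1]\times\{0\}$, $s_0<s_1$. Each obstacle $P$ gives at most one obstacle
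of this scene, with $O(n_P)$ vertices.
\end{lemma}

\begin{proof}
Choose linearly independent affine functions $\lambda,\mu$ vanishing on $S$, with
$\lambda\ne0$ at all points of $F$. Let $\eta$ be an affine function which
vanishes on $E$ and is positive on $S$. Complete $\lambda,\mu,\eta$ by $\xi$ to a
basis of the space of affine functions on $\R^3$. The map
$\varphi=(\xi,\eta,\mu)/\lambda$ is projective and injective on $\{\lambda>0\}$.

Cover the points of $F$ with $\lambda>0$ by a triangle
$K\subset E\cap\{\lambda>0\}$. For $p\in K$, $q\in S$ and $0\le\theta<1$ we have
\[
\varphi\bigl((1-\theta)p+\theta q\bigr)=\varphi(p)+
\frac{\theta}{(1-\theta)\lambda(p)}\,\bigl(\xi(q),\eta(q),0\bigr).
\]
So the half-open segment from $p$ to $q$ becomes the ray from $\varphi(p)$ with
$s=\xi(q)/\eta(q)$ and $\sigma=0$. The functions $\xi,\eta$ are linearly
independent on $S$, so these values of $s$ fill an interval of positive length.

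The polytope $P\cap\conv(K\cup S)$ has $O(n_P)$ vertices. On it $\eta\ge0$, and
also $\lambda>0$, because $P$ misses $S$. We take its image, if nonempty, as an
obstacle. The remaining points of $F$ are treated in the same way with
$-\lambda$.
\end{proof}

For the lower bounds we need to make darkness stable under perturbations.

\begin{lemma}\label{lem-thicken}
Let $\Gamma$ be a compact set of lit points and $D$ a finite set of dark points.
The obstacles can be enlarged by an arbitrarily small amount to
three-dimensional polytopes with at most four times as many vertices, so that
\begin{enumerate}
\item all points of $\Gamma$ remain lit;
\item for some $\rho>0$, every segment with one end within distance $\rho$ of $D$
and the other within distance $\rho$ of a light meets the interior of an
obstacle.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each $P$ by $P+\delta T$, where $T$ is a tetrahedron with the origin in
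its interior. Each $p\in\Gamma$ is joined to a point $q$ of a light by a segment
at positive distance from the old obstacles. For small $\delta$ the same $q$
illuminates a fixed neighborhood of $p$. So (1) follows from the compactness of
$\Gamma$.

Every segment from $D$ to a light now meets the interior of an obstacle. This is
an open condition on its two ends, and the lights are compact. This gives (2).
\end{proof}

We call this operation \emph{thickening}. Disjoint obstacles can be kept
disjoint. By Remark~\ref{rem-projective} it also applies to directional scenes
whose obstacles lie in $y>0$.

\section{Gaps between obstacles}\label{sec-gaps}

In this section the scene is directional, with one light
$[s_0,s_1]\times\{0\}$. Every ray then stays at a constant height.

\begin{definition}
A subset $B$ of the screen is a \emph{band of size} $t\ge1$ if there are at most
$t$ heights, called \emph{cuts}, with the following properties:
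\begin{itemize}
\item the section of $B$ at each cut is an interval, possibly empty;
\item over each of the open intervals into which the cuts divide the $z$-axis,
$B$ is empty or is given by $f(z)<x<g(z)$ or by $f(z)\le x\le g(z)$. Here each of
$f,g$ is a polynomial of degree at most $2$ divided by a polynomial of degree at
most $1$ which has no zero in this interval.
\end{itemize}
\end{definition}

For instance, a convex polygon with $t$ vertices is a band of size $t$.

Let $P_z$ be the section of an obstacle $P$ at height $z$. When it is nonempty,
put
\[
L_P(z,s)=\min_{(x,y)\in P_z}(x-sy),\qquad
R_P(z,s)=\max_{(x,y)\in P_z}(x-sy).
\]
Both functions are continuous in $s$, and they are nonincreasing in $s$ because
$y\ge0$. The function $R_P$ is convex in $s$. It is concave in $z$, since $P$ is
convex. Likewise $L_P$ is concave in $s$ and convex in $z$.

The values of $s$ for which the ray from $p=(x,z)$ meets $P$ form the closed
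interval
\[
I_P(p)=\{s\in[s_0,s_1]: L_P(z,s)\le x\le R_P(z,s)\},
\]
which we take to be empty when $P_z$ is empty. Consider the three sets
\begin{equation}\label{shadows}
\{p: s_0\in I_P(p)\},\qquad \{p: s_1\in I_P(p)\},\qquad
\{p: I_P(p)\ne\emptyset\}.
\end{equation}
The first two are parallel projections of $P$. The third is given by
$L_P(z,s_1)\le x\le R_P(z,s_0)$. All three are bands of size $n_P$, with cuts at
the heights of the vertices of $P$.

\begin{definition}
The \emph{gap} $G_{PQ}$ of an ordered pair of obstacles is the set of points
$(x,z)$ such that $P_z$ and $Q_z$ are nonempty and
\[
R_P(z,s)<x<L_Q(z,s)\quad\text{for some } s\in[s_0,s_1].
\]
\end{definition}

\begin{example}
Take the segments $P=\{(z,1,z)\}$ and $Q=\{(0,2+z,z)\}$, where $0\le z\le1$, and
let $[s_0,s_1]=[-1,1]$. Then $R_P=z-s$ and $L_Q=-s(2+z)$, so $R_P<L_Q$ exactly
when $s<-z/(1+z)$. The gap is given by
\[
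\frac{z(2+z)}{1+z}<x<2+z,\qquad 0\le z\le1.
\]
One of its sides is an arc of a hyperbola.
\end{example}

\begin{theorem}\label{thm-boolean}
The umbra is a Boolean combination of the gaps and of the sets (\ref{shadows}).
\end{theorem}

\begin{proof}
A point $p=(x,z)$ is dark exactly when the closed intervals $I_P(p)$ cover
$[s_0,s_1]$. This means that there is a chain of these intervals in which the
first contains $s_0$, the last contains $s_1$, and consecutive ones intersect. So
it suffices to show that two nonempty intervals $I_P(p)$ and $I_Q(p)$ are
disjoint exactly when $p\in G_{PQ}\cup G_{QP}$.
\begin{enumerate}
\item Suppose that $R_P(z,s)<x<L_Q(z,s)$. By monotonicity all elements of
$I_P(p)$ are less than $s$, and all elements of $I_Q(p)$ are greater than $s$.
\item Suppose that the intervals are disjoint, with $I_P(p)$ coming first. Take
$s$ strictly between them. By monotonicity $L_P(z,s)\le x\le R_Q(z,s)$. Since $s$
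belongs to neither interval, $R_P(z,s)<x<L_Q(z,s)$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm-gap}
For any two obstacles $P,Q$, intersecting or not, the gap $G_{PQ}$ is a band of
size $O(n_P+n_Q)$.
\end{theorem}

\begin{proof}
Let $Z$ be the interval of heights at which both sections are nonempty. For
$z\in Z$ put
\[
J(z)=\{s\in[s_0,s_1]: R_P(z,s)<L_Q(z,s)\}.
\]
The function $R_P-L_Q$ is continuous and convex in $s$, so $J(z)$ is an interval,
open relative to $[s_0,s_1]$. Let $s^-(z)=\inf J(z)$ and $s^+(z)=\sup J(z)$, with
the values $+\infty$ and $-\infty$ respectively when $J(z)$ is empty. If $J(z)$
is nonempty, then by continuity and monotonicity the section of $G_{PQ}$ at
height $z$ is the interval
\begin{equation}\label{section}
R_P(z,s^+(z))<x<L_Q(z,s^-(z)).
\end{equation}
Otherwise the section is empty. We examine the left end of (\ref{section}); the
right end is symmetric.

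\smallskip
\emph{Step 1. The preimage under $s^+$ of any real interval is a union of at most
two intervals.} For fixed $s\in[s_0,s_1]$ the set $\{z\in Z: s\notin J(z)\}$ is
an interval, because $R_P-L_Q$ is concave in $z$. The set
$\{z\in Z: s^+(z)\le a\}$ is the intersection of these sets over $s>a$, so it is
an interval. The set $\{z\in Z: s^+(z)<a\}$ is a nested union of such intervals,
so it is an interval too. The preimage in question is therefore a difference of
two intervals.

\smallskip
\emph{Step 2. Choice of the cuts.} Let $e$ be an edge of $P$ along which the
height is not constant. Its point at height $z$ has coordinates $x_e(z),y_e(z)$
which are affine in $z$. Let $N_e$ be the set of $s$ such that, for some
$\gamma$, the function $x-sy+\gamma z$ attains its maximum over $P$ on the whole
of $e$. This set is a projection of a convex set, hence an interval. If
$s\in N_e$ and $e$ has a point at height $z$, then
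\[
R_P(z,s)=x_e(z)-sy_e(z).
\]

Such an edge exists for every $s$, provided that $z\in Z$ is not the height of a
vertex of $P$. Indeed, the maximum defining $R_P(z,s)$ is attained at a vertex of
$P_z$, which is an interior point of an edge $e$ of the above kind. By linear
programming duality there is a multiplier $\gamma$ such that this point maximizes
$x-sy+\gamma z$ over all of $P$. The whole of $e$ then does so, and $s\in N_e$.

Define the intervals $N_{e'}$ for the edges $e'$ of $Q$ in the same way, with
minima in place of maxima. As cuts take the heights of all vertices of $P$ and
$Q$, together with the boundary points of the preimages under $s^+$ of all $N_e$,
all $N_{e'}$, $\{s_1\}$ and $(s_0,s_1)$. By Step 1 there are $O(n_P+n_Q)$ cuts.

\smallskip
\emph{Step 3. The left end between two consecutive cuts in $Z$.} On such an
interval either $J(z)$ is empty throughout, or $s^+=s_1$ throughout, or
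$s_0<s^+<s_1$ throughout. In the last two cases Step 2 gives edges $e\subset P$
and $e'\subset Q$ with $s^+\in N_e\cap N_{e'}$ at one height of the interval. By
the choice of the cuts, the same edges serve at all its heights.

If $s^+=s_1$, the left end of (\ref{section}) is the affine function
$x_e-s_1y_e$. If $s_0<s^+<s_1$, then $R_P=L_Q$ at $s^+$, that is,
\[
x_e-s^+y_e=x_{e'}-s^+y_{e'}.
\]
Here $y_e(z)\ne y_{e'}(z)$. Otherwise $P_z$ and $Q_z$ would have a common point,
and $J(z)$ would be empty. Eliminating $s^+$, we find that the left end equals
\[
\frac{x_{e'}y_e-x_ey_{e'}}{y_e-y_{e'}},
\]
which has the required form.
\end{proof}

\section{Upper bounds on the number of connected components}\label{sec-upper}

\begin{lemma}\label{lem-bands}
Consider $N$ bands whose sizes sum to $T$. Any Boolean combination of them
\begin{enumerate}
\item has $O(NT)$ connected components;
\item is determined by the signs of $O(T)$ polynomials of degree at most $2$.
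\end{enumerate}
\end{lemma}

\begin{proof}
(1) The horizontal lines at the cuts of all the bands divide the plane into at
most $T+1$ open strips. Each of these lines meets every band in an interval. So
it splits into $O(N)$ points and open intervals on which membership in every band
is constant.

Inside one strip the bands are bounded by at most $2N$ distinct graphs of
continuous functions of $z$. Let $X$ be the sum, over all pairs of these graphs,
of the numbers of their common points. The graphs divide the strip into $O(N+X)$
points, open arcs and open regions. Again membership in every band is constant
on each piece.

The cuts of two bands of sizes $t,t'$ (possibly the same band) divide the
$z$-axis into at most $t+t'+1$ intervals. On each of these, two bounding
functions either coincide or agree at no more than three heights. Summing over
the pairs of bands shows that the sum of $X$ over all strips is $O(NT)$. Hence a
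Boolean combination is a union of $O(NT)$ connected pieces.

(2) For each band take $z-z_0$ for every cut $z_0$, take $x-x_0$ for every
endpoint $x_0$ of its section at one of its own cuts, and take $xv(z)-u(z)$ for
every bounding function $u/v$. The sign of $v$ is constant where this function is
used, so the signs of these polynomials determine the band.
\end{proof}

We also use the following special case of a theorem of Pollack and Roy
\cite{pollack}: a subset of $\R^2$ determined by the signs of $t$ polynomials of
degree at most $2$ has $O(t^2)$ connected components.

\begin{theorem}\label{thm-upper}
We have $c(n,k,1)=O(nk^3)$, and $c(n,k,l)=O(l^2n^2k^2)$ for every $l$.
\end{theorem}

\begin{proof}
Choose one point in each component of the umbra. The line containing a light
meets the screen at most once. Discard the at most $l$ chosen points lying on
such lines, and let $F$ be the set of those remaining.

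Let $l=1$, and let $K$ be a triangle from Lemma~\ref{lem-normal}. The points of
$F\cap K$ lie in distinct components of $U\cap K$. By
Theorems~\ref{thm-boolean} and~\ref{thm-gap}, the set $\varphi(U\cap K)$ is a
Boolean combination of $O(k^2)$ bands, one of them being $\varphi(K)$. Their
sizes sum to
\[
O\Bigl(n+\sum_{P\ne Q}(n_P+n_Q)\Bigr)=O(nk).
\]
Lemma~\ref{lem-bands}(1) gives $|F\cap K|=O(nk^3)$.

For arbitrary $l$, let $U_i$ be the umbra of the $i$-th light alone. Let $K_i$ be
the union of the triangles which Lemma~\ref{lem-normal} provides for this light.
Apply Lemma~\ref{lem-bands}(2) in each triangle, substitute $\varphi$ into the
polynomials, and multiply them by $\lambda^2$. We see that $U_i\cap K_i$ is
determined by the signs of $O(nk)$ polynomials of degree at most $2$ on $E$.
Therefore $\bigcap_i(U_i\cap K_i)$ has $O(l^2n^2k^2)$ components. This set
contains $F$ and is contained in $U$, so the points of $F$ lie in distinct
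components of it.
\end{proof}

\section{Lower bounds on the number of connected components}\label{sec-lower}

We will cut the umbra into pieces by a grid of lit segments. The two directions
of the grid are produced by two separate scenes.

\begin{definition}
Consider a directional scene with pairwise disjoint lights and pairwise disjoint
obstacles lying in $y>0$. It is a \emph{horizontal grating of order} $M$ if there
are heights $0\le\zeta_1<\dots<\zeta_{2M}\le1$ such that the segment
$[0,1]\times\{\zeta_i\}$ is entirely lit for odd $i$ and entirely dark for even
$i$. A \emph{vertical grating} is defined by exchanging $x$ and $z$.
\end{definition}

The first grating is the construction with two rows of slits
(cf.~\cite{suri}, \cite{umbra}).

\begin{lemma}\label{lem-slits}
For every $h\ge1$ there is a vertical grating of order $h^2$ with $2h+2$
rectangular obstacles and one light, which lies on the line $\sigma=0$.
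\end{lemma}

\begin{proof}
In each of the planes $y=1$ and $y=2$ take the rectangle $|x|\le3h^2$,
$0\le z\le1$. Remove the slits $|x-ih/2|<1/10$ from the first and the slits
$|x+j|<1/10$ from the second, for integers $0\le i,j<h$. The remaining rectangles
are the obstacles. The light is $[-h^2,0]\times\{0\}$.

A ray from $(x,z)\in[0,h^2]\times[0,1]$ crosses the two original rectangles at
$x_1=x+s$ and $x_2=x+2s$. If it passes through two slits, then $x=2x_1-x_2$ is
within $3/10$ of an integer. So the points with $x\in\frac12+\mathbb{Z}$ are
dark. The points with $x=ih+j$ are lit by the ray with $s=-j-ih/2$. It remains to
divide $x$ and $s$ by $h^2$.
\end{proof}

The second grating makes use of obstacles with many vertices.

\begin{theorem}\label{thm-shutter}
For all $m,h,r\ge1$ there is a horizontal grating of order $mhr$ with $r$ lights
and $h+3$ obstacles having $O(m+h)$ vertices in total. All its lights are
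parallel to the line $\sigma=0$, and one of them lies on this line.
\end{theorem}

\begin{proof}
Call $x/y-z$ the \emph{offset} of a point $(x,y,z)$ with $y>0$. It vanishes on
the hyperbolic paraboloid $x=yz$. We use two small parameters: first
$\kappa\in(0,1/4)$ is chosen, and then $\eps>0$. The constants in $O(\eps)$ and
$O(\eps^2)$ may depend on $m,h,r,\kappa$.

\smallskip
\emph{Step 1. The scene.} Put
\[
\tau=\frac{\kappa}{2(m+1)},\qquad
\alpha(z)=1-\kappa(1+z),\qquad \beta(z)=1+\kappa(1+z).
\]
On $[0,1]$ we have $1/2<\alpha<1<\beta<3/2$. For $1\le j\le m$ let
$z_j=j/(m+1)$, $\alpha_j=\alpha(z_j)$, $\beta_j=\beta(z_j)$, and
\begin{align*}
a_j(z)&=z\alpha(z)+\kappa(z-z_j)^2+\tau\alpha_j(z-z_j),\\
b_j(z)&=z\beta(z)-\kappa(z-z_j)^2+\tau\beta_j(z-z_j).
\end{align*}
The quadratic terms cancel, so these functions are affine. Their absolute values
on $[0,1]$ are less than $2$. The function $a=\min_ja_j$ is concave, and
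$b=\max_jb_j$ is convex.

For $i\ne j$ both $\tau\alpha_i$ and $\tau\beta_i$ are less than
$\kappa|z_j-z_i|$. Hence $a_i(z_j)>a_j(z_j)$ and $b_i(z_j)<b_j(z_j)$, and so
\begin{equation}\label{active}
a=a_j\quad\text{and}\quad b=b_j\quad\text{in a neighborhood of } z_j.
\end{equation}

The first two obstacles are the convex polygons
\begin{align*}
A&=\{y=\alpha(z),\ \ 0\le z\le1,\ \ -3\le x\le a(z)-\eps/10\},\\
B&=\{y=\beta(z),\ \ 0\le z\le1,\ \ b(z)+\eps/10\le x\le3\},
\end{align*}
with at most $m+3$ vertices each. The other $h+1$ obstacles, the \emph{teeth},
are the parallelograms
\[
\Bigl\{y=2,\ \ 0\le z\le1,\ \
\eps\bigl(ir+\tfrac14\bigr)\le \frac x2-z\le\eps\bigl((i+1)r-\tfrac14\bigr)\Bigr\},
\qquad -1\le i\le h-1.
\]
All these obstacles are pairwise disjoint. The lights are
$[0,1]\times\{\nu\eps\}$ for $\nu=0,\dots,r-1$.

\smallskip
\emph{Step 2. The rays passing between $A$ and $B$.} Consider the $2mhr$ points
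of the screen
\[
p_{j,v}=\bigl(0,\ z_j+\eps v/\tau\bigr),\qquad 1\le j\le m,\quad
v\in\bigl\{0,\tfrac12,1,\dots,hr-\tfrac12\bigr\}.
\]
For small $\eps$ their heights lie in $(0,1)$ and increase in the lexicographic
order of $(j,v)$.

Take a ray from $p_{j,v}$ with direction $(s,\nu\eps)$, where $s\in[0,1]$, and
define $t$ by
\[
s=z_j+\eps v/\tau+\eps t.
\]
The point of this ray at depth $y$ has offset exactly
\begin{equation}\label{offset}
\eps(t-\nu y).
\end{equation}
The depth $y'$ and the height $z'$ at which the ray crosses the plane of $A$ do
not depend on $s$. They satisfy
\[
y'=\alpha(z')=\alpha_j+O(\eps),\qquad
z'-z_j=\eps\bigl(v/\tau+\nu\alpha_j\bigr)+O(\eps^2).
\]
By (\ref{active}), the point of the side $x=a(z)-\eps/10$ of $A$ at height $z'$
has offset
\[
\frac{\kappa(z'-z_j)^2+\tau\alpha_j(z'-z_j)-\eps/10}{\alpha(z')}
=\eps\Bigl(v+\tau\nu\alpha_j-\frac1{10\alpha_j}\Bigr)+O(\eps^2).
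\]
The crossing point has $0\le x\le3/2$, so the ray misses $A$ exactly when its
offset there exceeds this quantity. The computation for $B$ is the same, with the
inequality reversed. Using (\ref{offset}), we conclude that the ray misses both
$A$ and $B$ exactly when $t_-<t<t_+$, where
\begin{align*}
t_-&=v+(1+\tau)\nu\alpha_j-\frac1{10\alpha_j}+O(\eps),\\
t_+&=v+(1+\tau)\nu\beta_j+\frac1{10\beta_j}+O(\eps).
\end{align*}

As $\kappa\to0$, the main terms tend to $v+\nu-\frac1{10}$ and
$v+\nu+\frac1{10}$. There are finitely many triples $(j,v,\nu)$. So we can fix
$\kappa$ in such a way that, for all small $\eps$ and all these triples,
\begin{equation}\label{window}
v+\nu-\tfrac18<t_-<v+\nu<t_+<v+\nu+\tfrac18.
\end{equation}

\smallskip
\emph{Step 3. The teeth.} For small $\eps$ each of our rays crosses the plane
$y=2$ at a height in $(0,1)$. By (\ref{offset}) its offset there is
$\eps(t-2\nu)$.

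Suppose that $v$ is not an integer. If the ray misses $A$ and $B$, then by
(\ref{window}) the number $t-2\nu$ is within $1/8$ of $v-\nu$. The latter lies in
$(-r,hr)$ and belongs to $\frac12+\mathbb{Z}$. So the ray meets a tooth. This
holds for every light, hence $p_{j,v}$ is dark.

Suppose that $v$ is an integer. Take $\nu\equiv v\pmod r$ and $t=v+\nu$. For
small $\eps$ the corresponding $s$ lies in $[0,1]$. By (\ref{window}) this ray
misses $A$ and $B$. It also misses the teeth, since $t-2\nu=v-\nu$ is a multiple
of $r$. Hence $p_{j,v}$ is lit.

\smallskip
\emph{Step 4. Stretching.} We have found $2mhr$ points of the line $x=0$ which
are alternately lit and dark, the first being lit. After thickening
(Lemma~\ref{lem-thicken}), each of them has a neighborhood consisting of points
of the same kind. For a large $\Lambda$ these neighborhoods contain the
horizontal segments $0\le x\le1/\Lambda$ starting at our points. Multiplying $x$
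and $s$ by $\Lambda$ gives the required grating.
\end{proof}

\begin{remark}
The opposite tilts of $A$ and $B$ are what allows many openings. The paraboloid
meets the plane of $A$ in the concave curve $x=z\alpha(z)$ and the plane of $B$
in the convex curve $x=z\beta(z)$. Two convex polygons can therefore follow it
closely from opposite sides over the whole range of heights.
\end{remark}

\begin{definition}
A \emph{certificate of size} $g$ for a scene is a pair $(\Gamma,D)$, where
$\Gamma$ is a compact set of lit points and $D$ consists of $g$ dark points lying
in distinct components of $E\setminus\Gamma$.
\end{definition}

A scene with such a certificate has at least $g$ components of umbra.

\begin{theorem}\label{thm-grid}
Take a horizontal grating of order $M$ and a vertical grating of order $M'$.
After a suitable shear of the second, their union is a directional scene with
pairwise disjoint obstacles, pairwise disjoint lights, and a certificate of size
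$(M-1)(M'-1)$. The shear translates the lights along the $s$-axis.
\end{theorem}

\begin{proof}
Apply the shear $(x,y,z)\mapsto(x+\Lambda y,y,z)$ to the second grating. It fixes
the screen and replaces $(s,\sigma)$ by $(s+\Lambda,\sigma)$, so the umbra of
this grating does not change.

All obstacles lie in a slab $y_0\le y\le y_1$ with $y_0>0$. For each grating
consider its obstacles together with the parts inside this slab of its rays from
the square $[0,1]^2$. For the first grating this set is bounded. For the second
it lies in $x\ge\Lambda y_0-C$, with $C$ independent of $\Lambda$. For large
$\Lambda$ these two sets are disjoint, and so are the lights. A point of the
square is then dark in the united scene exactly when it is dark in both gratings.

Let $\Gamma$ be the union of the $M$ lit horizontal segments and the $M'$ lit
vertical segments. They enclose $(M-1)(M'-1)$ open rectangles. In each rectangle
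a dark segment of the first grating crosses a dark segment of the second. Take
these crossing points as $D$.
\end{proof}

\begin{corollary}\label{cor-many}
For $n\ge k\ge k_0$ and $l\ge2$ we have $c(n,k,l)=\Theta(l^2n^2k^2)$. The lower
bound is attained with pairwise disjoint obstacles and lights.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm-grid} to the grating of Theorem~\ref{thm-shutter} and to
its mirror image under the exchange of $x$ and $z$. We get $2r$ lights, $2h+6$
obstacles with $O(m+h)$ vertices, and a certificate of size $(mhr-1)^2$. Take
$r=\lfloor l/2\rfloor$, $h=\lfloor k/C\rfloor$ and $m=\lfloor n/C\rfloor$, where
$C$ is a large absolute constant and $k_0\ge2C$. The upper bound is
Theorem~\ref{thm-upper}.
\end{proof}

\section{Merging the light sources}\label{sec-merge}

The scenes built so far have at least two lights. We now replace them by one
larger light and mask the unwanted part of it.

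\begin{theorem}\label{thm-merge}
Let a scene have the screen $y=0$, pairwise disjoint obstacles in the slab
$0<y<1$, and a certificate $(\Gamma,D)$. Suppose that its lights are $l$ pairwise
disjoint axis-parallel segments in the plane $y=1$. Let $S$ be an axis-parallel
segment or rectangle in this plane which contains all of them. After thickening
the obstacles and adding $O(l)$ rectangular ones, $(\Gamma,D)$ is a certificate
for the scene with the single light $S$. The obstacles remain pairwise disjoint.
\end{theorem}

\begin{proof}
Thicken the obstacles inside the slab, and let $\rho$ be given by
Lemma~\ref{lem-thicken}. In the plane $y=1$ surround the old lights by pairwise
disjoint open axis-parallel rectangles contained in their $\rho$-neighborhoods.
Let $W$ be the union of these rectangles. Every segment from $D$ to $W$ meets an
obstacle.

The set $S\setminus W$ is a union of $O(l)$ closed rectangles, possibly
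degenerate: it suffices to cut from each corner of $W$, parallel to the $z$-axis,
up to the nearest boundary. Enlarge each of these rectangles slightly in all
directions of the plane, keeping it disjoint from the old lights. Then move the
$i$-th one to the plane $y=1-\delta_i$, where the numbers $\delta_i>0$ are small
and distinct. These are the new obstacles. They are disjoint from each other,
from the old obstacles and from $S$.

A segment from the compact set $\Gamma\cup D$ to a point $q\in S$ crosses the
plane $y=1-\delta_i$ within $O(\delta_i)$ of $q$, uniformly. So for small
$\delta_i$ it meets a new obstacle if $q\in S\setminus W$, and it misses all the
new obstacles if $q$ belongs to an old light. Hence the points of $D$ are dark
and the points of $\Gamma$ are lit.
\end{proof}

In the next two proofs we again take $h=\lfloor k/C\rfloor$ and
$m=\lfloor n/C\rfloor$, with a large absolute constant $C$ and $k_0\ge2C$.

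\begin{corollary}\label{cor-one}
For $n\ge k\ge k_0$ we have $c(n,k,1)=\Theta(nk^3)$. The lower bound is attained
with pairwise disjoint obstacles.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm-grid} to the grating of Theorem~\ref{thm-shutter} with
$r=1$ and to the grating of Lemma~\ref{lem-slits}. We get a certificate of size
\[
(mh-1)(h^2-1)=\Omega(nk^3).
\]
Both lights lie on the line $\sigma=0$. Pass to an ordinary scene by
Remark~\ref{rem-projective}, and apply Theorem~\ref{thm-merge} with $S$ the
smallest segment containing both lights. The result has one light and $O(h)$
obstacles with $O(m+h)$ vertices. The upper bound is Theorem~\ref{thm-upper}.
\end{proof}

\begin{corollary}\label{cor-rect}
For $n\ge k\ge k_0$ there is a scene with one rectangular light and at most $k$
pairwise disjoint obstacles, having at most $n$ vertices in total, whose umbra
has $\Omega(n^2k^4)$ connected components.
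\end{corollary}

\begin{proof}
Take the scene from the proof of Corollary~\ref{cor-many} with $r=h$. It has $2h$
axis-parallel lights and a certificate of size $(mh^2-1)^2$. Apply
Remark~\ref{rem-projective}, and then Theorem~\ref{thm-merge} with a rectangle
$S$ containing all the lights. This adds $O(h)$ obstacles, and the total number
of vertices remains $O(m+h)$.
\end{proof}

\begin{remark}
One more thickening makes all obstacles three-dimensional and surrounds every
point of $D$ by a dark disc. So the lower bounds do not depend on flat obstacles,
on components without interior, or on whether a grazing ray is regarded as
blocked. In particular, Corollary~\ref{cor-one} shows that the bound $O(nk^3)$ of
\cite{umbra} on the combinatorial complexity of the umbra is sharp.
\end{remark}

\end{document}
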